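\documentclass[12pt,leqno,twoside,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}

\begin{document}
\title{\bf\normalsize A SHORT PROOF OF THE CHARACTERIZATION OF\\
QUASI-DUO SKEW POLYNOMIAL RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Leroy, Matczuk and
Puczy{\l}owski describing right (left) quasi-duo skew polynomial rings of
endomorphism type. It rests on one observation: in a one-sided quasi-duo
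$\mathbb{Z}$-graded ring, every non-nilpotent homogeneous element of positive
degree is sent to $1$ by some homomorphism onto a field. Neither
pseudoradicals nor structure theorems for the Jacobson radical of skew
polynomial or graded rings are needed.
\end{abstract}

\section*{\normalsize INTRODUCTION}

A ring is {\it right (left) quasi-duo} when all its maximal right (left)
ideals are two-sided. Lam and Dugas \cite{LD} asked whether one of these two
conditions can hold without the other. Motivated by this question and by work
of Yu \cite{Y} on polynomial rings, Leroy, Matczuk and Puczy{\l}owski
(\cite{LMP}, Theorem 3.4) determined when a skew polynomial ring $R[x;\tau]$
of endomorphism type is right (left) quasi-duo. In this article we give a
simpler proof of their theorem, with all four of its equivalent conditions
(Theorem \ref{main}).

We know of two earlier proofs. The original one \cite{LMP} first treats
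automorphisms, using the theorem of Bedi and Ram \cite{BR} on the Jacobson
radical and a lemma of Matczuk \cite{M} on the $\si$-pseudoradical, and then
passes to endomorphisms. The second, due to the same authors \cite{LMP2}, is
the closest to ours. It obtains the equivalence of conditions (1) and (4) of
Theorem \ref{main} from a description of quasi-duo $\mathbb{Z}$-graded rings.
Its ingredients are Bergman's theorem that the Jacobson radical of such a ring
is homogeneous, an analysis of two families of maximal right ideals, and a
theorem that the graded pseudoradical is nonzero, proved by two successive
minimal length arguments (\cite{LMP2}, Theorem 2).

None of these results is used below. The earlier proofs start from a given
maximal ideal, and must then find a nonzero element common to all nonzero
homogeneous prime ideals of a factor ring. We start from a non-nilpotent
homogeneous element $c$ and factor out a homogeneous ideal maximal among those
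avoiding its powers. Then $c$ itself plays the role of that common element,
and there is nothing to construct. The homomorphisms to fields obtained in
this way give all the required properties of $R$ and $\tau$ directly, with no
separate automorphism case.

Several ideas are borrowed. The use of the grading comes from \cite{LMP2}. The
device of putting $1-u$ into a maximal ideal in order to make $u$ central
comes from the proofs of Theorem 3.3 in \cite{LMP} and Theorem 4 in
\cite{LMP2}. Ideals maximal with respect to avoiding a multiplicative set go
back to Krull. Our contribution is the combination of these in Proposition
\ref{key}, and the shortcuts which it permits.

Section 1 contains that proposition. Section 2 consists of two lemmas on the
Cohn-Jordan extension; they are needed only for the auxiliary conditions (2)
and (3) of the theorem. The theorem is proved in Section 3. In Section 4 we
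recover the graded and skew Laurent results of \cite{LMP,LMP2} and give an
example.

Rings are associative with unity, and homomorphisms preserve the unity. The
letter $\tau$ denotes an endomorphism of a ring $R$, and multiplication in
$R[x;\tau]$ is governed by $xr=\tau(r)x$. An ideal $I$ of $R$ is {\it
$\tau$-stable} if $r\in I\Leftrightarrow\tau(r)\in I$. We write $I[x;\tau]$ for
the set of polynomials with coefficients in $I$.

Only textbook facts will be assumed (Cf. \cite{Lam}). The Jacobson radical
$J(T)$ of a ring $T$ is the intersection of its maximal right (left) ideals,
and is the largest ideal $I$ such that $1+I$ consists of units. Primitive
ideals are prime. If $1-ba$ is a unit, then so is $1-ab$, with inverse
$1+a(1-ba)^{-1}b$ (Jacobson's lemma). Two remarks are immediate from the
definition. Factor rings of a right (left) quasi-duo ring $T$ are right (left)
quasi-duo. Also, $T/M$ is a division ring for every maximal right (left) ideal
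$M$ of such a ring, so $J(T)$ contains all nilpotent elements of $T$.

\section{\normalsize HOMOMORPHISMS OF QUASI-DUO GRADED RINGS ONTO FIELDS}

Let $T=\bigoplus_{n\in\mathbb{Z}}T_n$ be a graded ring. We recall a well-known
fact: {\it if $u\in T_d$, $d>0$, and $1-u$ has a right inverse $g=\sum g_n$,
then $u$ is nilpotent.} Indeed, $g=1+ug$ gives $g_n=ug_{n-d}$ for $n\ne0$ and
$g_0=1+ug_{-d}$. As almost all $g_n$ vanish, we get $g_n=0$ for $n<0$, then
$g_{kd}=u^k$ for $k\geq 0$, and so $u^k=0$ for large $k$.

\begin{prop}\label{key}
Let $T$ be a right (left) quasi-duo $\mathbb{Z}$-graded ring and let $c\in T$
be a non-nilpotent homogeneous element of positive degree. Then there is a
homomorphism $\ph$ of $T$ onto a field such that $\ph(c)=1$.
\end{prop}

\begin{proof}
Passing to the opposite ring if necessary, we may suppose that $T$ is right
quasi-duo. By Zorn's lemma, there is a homogeneous ideal maximal among those
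containing no power of $c$. After factoring it out, we may assume that
\begin{equation}\label{powers}
\mbox{every nonzero homogeneous ideal of $T$ contains a power of $c$.}
\end{equation}

Let $u\in cT$ be any non-nilpotent homogeneous element of positive degree.
Then $1-u$ has no right inverse, so it lies in a maximal right ideal $M_u$.
This ideal is two-sided and $T/M_u$ is a division ring. Since $u\notin M_u$,
we have $c\notin M_u$, so no power of $c$ lies in $M_u$. By (\ref{powers}),
$M_u$ contains no nonzero homogeneous element. For homogeneous $b$, the element
$ub-bu=b(1-u)-(1-u)b$ is homogeneous and lies in $M_u$, so it is zero. Thus
$u$ is central.

Let $\ph\colon T\to T/M_c$ be the natural map; then $\ph(c)=1$. Given a nonzero
homogeneous $a\in T$, choose $k\geq1$ such that $u=c^ka$ has positive degree.
As $a\notin M_c$, we have $\ph(u)=\ph(a)\neq0$. Hence $u$ is not nilpotent, and
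so it is central by the previous paragraph. Therefore $\ph(a)=\ph(u)$ is
central in $T/M_c$ for every such $a$, and $T/M_c$ is a field.
\end{proof}

\section{\normalsize THE COHN-JORDAN EXTENSION}

From now on $S=R[x;\tau]$. Put $\bar R=R/\bigcup_{i\geq1}\ker\tau^i$, so that
$\tau$ induces an injective endomorphism of $\bar R$. The {\it Cohn-Jordan
extension} $A=A(\bar R,\tau)$ is the overring of $\bar R$ to which $\tau$
extends as an automorphism with $A=\bigcup_{n\geq0}\tau^{-n}(\bar R)$ (Cf.
\cite{J}). Let $B=A[x;\tau]$ and let $\theta\colon S\to B$ be the natural
homomorphism, whose image is $\bar R[x;\tau]$.

Setting $\tau(x)=x$ extends $\tau$ to an endomorphism of $S$ and to an
automorphism of $B$, with $\theta\tau=\tau\theta$. By the definitions:
\begin{enumerate}
\item[(i)] if $g\in B$, then $\tau^n(g)\in\theta(S)$ for all large $n$;
\item[(ii)] if $f\in S$ and $\theta(f)=0$, then $\tau^n(f)=0$ for all large
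$n$.
\end{enumerate}

The first lemma is Proposition 1.8(2) of \cite{LMP}; we prove it directly.

\begin{lemma}\label{up}
If $\bar R[x;\tau]$ is right (left) quasi-duo, then so is $B$.
\end{lemma}

\begin{proof}
By (i), $B$ is the union of the ascending chain of subrings
$\tau^{-n}(\theta(S))\simeq\bar R[x;\tau]$. Suppose that a maximal right ideal
$M$ of $B$ contains $a$ but not $ba$. Then $1=m+bar$ with $m\in M$, $r\in B$.
Some member $C$ of the chain contains $a,b,r,m$. A maximal right ideal of $C$
containing $M\cap C$ is two-sided and contains $a$ and $m$, so it contains $1$,
a contradiction. The left case is symmetric.
\end{proof}

\begin{lemma}\label{down}
Let $f\in Sx$. If $\theta(f)$ is nilpotent, then so is $f$. If $1-\theta(f)$
is a unit of $B$, then $1-f$ is a unit of $S$.
\end{lemma}

\begin{proof}
Write $f=hx$; then $\tau(f)=xh\in Sx$. If $xh$ is nilpotent, so is $hx$, and if
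$1-xh$ is a unit, so is $1-hx$. It therefore suffices to prove each conclusion
for some $\tau^n(f)$ in place of $f$. For nilpotency this follows from (ii).
If $1-\theta(f)$ is a unit, then (i) provides $k$ and $g\in S$ such that
$\theta(g)$ is the inverse of $\theta(1-\tau^k(f))$. By (ii), $\tau^l(g)$ is
then the inverse of $1-\tau^{k+l}(f)$ for large $l$.
\end{proof}

\section{\normalsize MAIN RESULT}

Following \cite{LMP}, let $N(R)$ be the set of all $a\in R$ such that
$a\tau(a)\cdots\tau^n(a)=0$ for some $n\geq1$. Equivalently,
$$N(R)=\{a\in R\mid ax \mbox{ is nilpotent in } S\}.$$
Note also that $Sx$ is an ideal of $S$ and $S/Sx\simeq R$.

\begin{theorem}[\cite{LMP}, Theorem 3.4]\label{main}
Let $\tau$ be any endomorphism of a ring $R$. The statements below are
equivalent:
\begin{enumerate}
\item[(1)] $R[x;\tau]$ is right (left) quasi-duo;
\item[(2)] both $R$ and $\bar R[x;\tau]$ are right (left) quasi-duo;
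\item[(3)] both $R$ and $A(\bar R,\tau)[x;\tau]$ are right (left) quasi-duo;
\item[(4)]
\begin{enumerate}
\item[(a)] $R$ is right (left) quasi-duo and
$$J(R[x;\tau])=(J(R)\cap N(R))+N(R)[x;\tau]x;$$
\item[(b)] $N(R)$ is a $\tau$-stable ideal, $R/N(R)$ is commutative, and
$\tau$ acts on $R/N(R)$ as the identity.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $N=N(R)$. The implication $(1)\Rightarrow(2)$ holds because $R$ and
$\bar R[x;\tau]$ are factor rings of $S$, and $(2)\Rightarrow(3)$ is Lemma
\ref{up}.

$(3)\Rightarrow(4)$ Let $\ph$ range over the homomorphisms of $S$ into fields
such that $\ph(x)\neq0$. From $xr=\tau(r)x$ we get $\ph(\tau(r))=\ph(r)$ for all
$r\in R$. We claim that
\begin{equation}\label{N}
N=\{a\in R\mid \ph(a)=0 \mbox{ for all } \ph\}.
\end{equation}
If $a\in N$, then $\ph(a)\ph(x)$ is nilpotent, so $\ph(a)=0$. If $a\notin N$,
then $\theta(ax)$ is not nilpotent, by Lemma \ref{down}. Apply Proposition
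\ref{key} to this element of the ring $B$, graded by the powers of $x$, and
compose the resulting homomorphism with $\theta$. This gives a $\ph$ with
$\ph(a)\ph(x)=1$, proving (\ref{N}). Hence $N$ is a $\tau$-stable ideal
containing all elements $rs-sr$ and $\tau(r)-r$, where $r,s\in R$. This is (b).

For (a), consider the ideal
$$I=(J(R)+Sx)\cap N[x;\tau]=(J(R)\cap N)+N[x;\tau]x.$$
The elements of $\theta(Nx)$ are nilpotent, so they lie in $J(B)$, and hence
$\theta(N[x;\tau]x)\subseteq J(B)$. By Lemma \ref{down}, $1-f$ is a unit for
every $f$ in the ideal $N[x;\tau]x$, so this ideal lies in $J(S)$. Now every
element of $1+I$ is the sum of a unit of $R$ and an element of $J(S)$, so it is
a unit. Thus $I\subseteq J(S)$.

Conversely, let $f\in J(S)$. Then $f\in J(R)+Sx$, as $S/Sx\simeq R$. Each $\ph$,
with values in a field $F$, gives a homomorphism $S\to F[x]$ when applied to
coefficients. It sends the unit $1-fx$ to a unit of $F[x]$, so $\ph$ kills all
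coefficients of $f$. By (\ref{N}), $f\in N[x;\tau]$, and hence $f\in I$.

$(4)\Rightarrow(1)$ Let $M$ be a maximal right (left) ideal of $S$. The
annihilator $P$ of the simple module $S/M$ is a prime ideal contained in $M$,
and
$$N[x;\tau]\cdot Sx\subseteq N[x;\tau]x\subseteq J(S)\subseteq P.$$
So $M$ contains one of the ideals $N[x;\tau]$ and $Sx$. The corresponding
factor rings are the commutative ring $(R/N)[x]$ and the ring $R$. Both are
right (left) quasi-duo, so $M$ is two-sided.
\end{proof}

\begin{remark}
1. The equivalence of (1) and (4) does not need Section 2. To prove
$(1)\Rightarrow(4)$ directly, read the proof of $(3)\Rightarrow(4)$ with $B=S$
and $\theta=\mathrm{id}_S$; Lemma \ref{down} then becomes a tautology.\\
2. In the arXiv version of \cite{LMP}, the last factor $x$ in (4)(a) is missing
from the statement. This is a misprint: the factor appears in the proof there
and in Corollary 9 of \cite{LMP2}, and Example \ref{ex} shows that it is
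necessary.
\end{remark}

\section{\normalsize APPLICATIONS AND AN EXAMPLE}

Proposition \ref{key} also yields the central step of \cite{LMP2}.

\begin{corollary}[\cite{LMP2}, Theorem 4]
Let $T$ be a right (left) quasi-duo $\mathbb{Z}$-graded ring and let $M$ be a
maximal right (left) ideal with $T_n\not\subseteq M$ for some $n\neq0$. Then
$T/M$ is a field.
\end{corollary}

\begin{proof}
Reversing the grading if necessary, we may assume $n>0$. Pick
$w\in T_n\setminus M$. For homogeneous $a,b\in T$ and large $k$, the element
$w^k(ab-ba)$ lies in a component of positive degree. Every homomorphism onto a
field kills it, so it is nilpotent by Proposition \ref{key}. As $T/M$ is a
division ring and $w\notin M$, it follows that $ab-ba\in M$.
\end{proof}

The skew Laurent case follows in the same way as Theorem \ref{main}.

\begin{theorem}[\cite{LMP}, Theorem 4.2]
Let $\si$ be an automorphism of $R$, let $L=R[x,x^{-1};\si]$, and let $N=N(R)$
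be defined with respect to $\si$. The statements below are equivalent:
\begin{enumerate}
\item[(1)] $L$ is right (left) quasi-duo;
\item[(2)] $N$ is a $\si$-stable ideal, $R/N$ is commutative, $\si$ acts on
$R/N$ as the identity, and $J(L)=N[x,x^{-1};\si]$;
\item[(3)] $L/J(L)$ is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ are clear. Assume (1), and
let $\ph$ range over the homomorphisms of $L$ into fields. Then
$\ph(\si(r))=\ph(r)$ for $r\in R$, and Proposition \ref{key}, applied to the
elements $ax\in L$, gives (\ref{N}) as before. This proves the first three
assertions of (2). The elements of $Nx$ are nilpotent and $x$ is a unit, so
$N[x,x^{-1};\si]\subseteq J(L)$.

Conversely, for $f\in J(L)$ choose $k$ such that $fx^k$ involves only positive
powers of $x$. Applied to coefficients, each $\ph$ sends the unit $1-fx^k$ to a
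unit of $F[x,x^{-1}]$ with constant term $1$, where $F$ is a field. Such a unit
equals $1$. By (\ref{N}), all coefficients of $f$ lie in $N$.
\end{proof}

\begin{example}\label{ex}
Let $F$ be a field, $R=F\times F$ and $\tau(a,b)=(a,a)$. Then
$N(R)=\ker\tau=0\times F$ and $\bar R[x;\tau]\simeq F[x]$. By Theorem
\ref{main}, $R[x;\tau]$ is right and left quasi-duo, with Jacobson radical
$N(R)[x;\tau]x$. This radical is strictly smaller than $N(R)[x;\tau]$, which
contains the nonzero idempotent $(0,1)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{BR} S.S. Bedi, J. Ram, Jacobson radical of skew polynomial rings and
skew group rings, Israel J. Math. 35 (1980), 327--338.

\bibitem{J} D.A. Jordan, Bijective extensions of injective ring endomorphisms,
J. London Math. Soc. (2) 25 (1982), 435--448.

\bibitem{Lam} T.Y. Lam, {\it A First Course in Noncommutative Rings}, Graduate
Texts in Mathematics 131, Springer-Verlag, 1991.

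\bibitem{LD} T.Y. Lam, A.S. Dugas, Quasi-duo rings and stable range descent,
J. Pure Appl. Algebra 195 (2005), 243--259.

\bibitem{LMP} A. Leroy, J. Matczuk, E.R. Puczy{\l}owski, Quasi-duo skew
polynomial rings, J. Pure Appl. Algebra 212 (2008), 1951--1959. Statements are
numbered as in arXiv:0910.5374.

\bibitem{LMP2} A. Leroy, J. Matczuk, E.R. Puczy{\l}owski, A description of
quasi-duo $\mathbb{Z}$-graded rings, Comm. Algebra 38 (2010), 1319--1324.
Statements are numbered as in arXiv:0910.5381.

\bibitem{M} J. Matczuk, Maximal ideals of skew polynomial rings of
automorphism type, Comm. Algebra 24 (1996), 907--917.

\bibitem{Y} H.-P. Yu, On quasi-duo rings, Glasgow Math. J. 37 (1995), 21--31.

\end{thebibliography}
\end{document}
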